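\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\s}{\bm{s}}
\newcommand{\X}{\bm{X}}
\newcommand{\bPsi}{\bm{\Psi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Restricted Isometry and Short Term Memory Capacity\\ via an Unbiased Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear recurrent network can store a sparse input that is much longer than its number of nodes. Charles, Yap and Rozell proved this by establishing a restricted isometry property (RIP), using a chaining estimate from the compressed sensing literature. We give a short proof of their theorem whose only outside ingredient is Hoeffding's inequality. We write each squared measurement exactly as the mean of an estimator that reads a few random coordinates of the signal. A single union bound controls every possible run of this estimator, and averaging over the runs gives the RIP. The proof needs no symmetrization, covering numbers, chaining of increments or concentration of suprema. It retains the original dependence on sparsity, coherence and conditioning, and has fewer logarithmic factors. The companion theorem for Gaussian feed-forward weights follows by truncation.
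\end{abstract}

\section{Introduction}

Activity in a recurrent network outlasts the input that caused it, so the current state can serve as a short term memory (STM). For unstructured inputs, the length of this memory in a linear network is limited by the number of nodes \citep{jaeger,white}. \citet{ganguli} proposed that sparse inputs escape this limit, and \citet{cyr} proved it. Their main theorem states that a random orthogonal network with
\begin{equation}
M\ \ge\ C\,\frac{K}{\delta^2}\,\mu^2(\bPsi)\,\log^4(N)\,\log(\eta^{-1}) \label{eq:cyr}
\end{equation}
nodes preserves the energy of all length-$N$ inputs that are $K$-sparse in a basis $\bPsi$, up to a factor $1\pm\delta$, with probability exceeding $1-\eta$. Here $\mu(\bPsi)$ is the coherence of the basis with the complex sinusoids.

The hard part of this theorem is that one network must work for all sparse inputs at once. The existing proofs known to us achieve this by approximating each input with members of finite families. They must then control the approximation error, which takes a chain of successive approximations if the factor $\delta^{-2}$ is to be kept.

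In this paper we use an exact average in place of an approximation, so that there is no approximation error to control. The RIP then reduces to a second moment calculation for one scalar estimator. The complete proof, given in Appendix~\ref{app:rip}, consists of that calculation, a standard exponential inequality (which we also prove) and a union bound. The contribution is the proof: measurement bounds of essentially the order we obtain are already known \citep{bdjr}.

\section{Background}

\subsection{Proofs of the RIP}

A matrix $\bm{B}$ satisfies RIP-$(K,\delta)$ if
\begin{equation}
(1-\delta)\|\s\|_2^2\ \le\ \|\bm{B}\s\|_2^2\ \le\ (1+\delta)\|\s\|_2^2 \label{eq:rip}
\end{equation}
for every $\s\in\C^N$ with at most $K$ nonzero entries. RIP-$(2K,\delta)$ with $\delta<\sqrt2-1$ guarantees stable recovery of $K$-sparse vectors by $\ell_1$ minimization \citep{candes}. For randomly sampled Fourier matrices the property goes back to \citet{ct}, and later proofs follow three main routes.

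The first is due to \citet{rv} and was developed by \citet{rauhut}, \citet{as} and \citet{dirksen}. In its standard form it symmetrizes the deviation, applies Dudley's entropy integral, estimates covering numbers in two regimes, solves an implicit inequality and derives a tail bound. \citet{cyr} take this route, importing the entropy argument as Lemma~8.2 of \citet{rauhut}.

The second route, due to \citet{bourgain} and \citet{hr}, sorts the measurements by magnitude and applies Chernoff bounds to nets. The work of Haviv and Regev is the closest to ours. Their simpler analysis approximates most measurements to relative accuracy $\delta$ and sets the others aside. It costs a factor $\delta^{-4}$ and therefore does not give \eqref{eq:cyr}. Their improved analysis reaches $\delta^{-2}\log^2(1/\delta)$ by adding a doubly indexed family of truncated increments. \citet{bdjr} recast these ideas as generic chaining for a Bernoulli process. They show that on the order of $\delta^{-2}K\mu^2\log^2(K\mu^2/\delta)\log N$ rows suffice for any orthonormal system bounded by $\mu$.

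The third route is the entropic descent of \citet{bik}, which encodes approximate level sets by the mistakes of a multiplicative weights predictor. For orthogonal transforms with entries of constant modulus it gives $K\log(2K)\log(2eN/K)$ rows at fixed $\delta$, which is better than the bound proved here. The factor in their stated theorem is $\delta^{-5}$. They remark that further work improves it to $\delta^{-2}\log(2/\delta)$, and that a lighter argument gives $K\log^2N$ rows at fixed $\delta$.

\subsection{Random Sampling of a Signal}

Our proof combines several existing ideas. Treating a vector in the $\ell_1$ ball as the mean of a random signed coordinate vector is Maurey's empirical method \citep{pisier}. From \citet{hr} we take the idea of classifying a measurement by the first dyadic scale at which a Maurey average is large, along with the balance between the number of such averages and their size. Averaging an inequality that holds for all Maurey samples is the method of \citet{sfbl} for voting classifiers. PAC-Bayesian arguments use a related averaging for quadratic forms \citep{oliveira}.

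Choosing a sample size from a pilot sample goes back to \citet{stein}; see also \citet{dklr}. Unbiased estimation of a function of a mean with a random sample size is studied by \citet{bg}. The step we have not found in earlier work is to use such an estimator in the RIP problem. The first Maurey sample is used only to choose a scale, and fresh samples then estimate the energy without bias.

\section{STM Capacity using an Unbiased Estimator}

\subsection{Network States as Fourier Samples}

The network has $M$ nodes and evolves by $\bm{x}[n]=\bm{W}\bm{x}[n-1]+\bm{z}\,h[n]$ from $\bm{x}[0]=\bm{0}$, where $h$ is a scalar input. Write the input history as $(h[N],\dots,h[1])^T=\bPsi\s$, where $\bPsi$ is an $N\times N$ orthogonal or unitary matrix. Then
\[
\bm{x}[N]=\bm{A}\bPsi\s,\qquad \bm{A}=[\,\bm{z}\ |\ \bm{W}\bm{z}\ |\ \cdots\ |\ \bm{W}^{N-1}\bm{z}\,].
\]

We use the construction of \citet{cyr}. Let $M$ be even, let $j=\sqrt{-1}$, and let
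\[
\bm{W}=\bm{U}\diag(e^{jw_1},\dots,e^{jw_M})\,\bm{U}^{-1}.
\]
Here $\bm{U}$ is any unitary matrix whose columns satisfy $\bm{U}_{l+M/2}=\overline{\bm{U}_l}$. The frequencies $w_1,\dots,w_{M/2}$ are independent and uniform on $[0,2\pi)$, and $w_{l+M/2}=-w_l$. Define $\X(w)\in\C^N$ and the coherence by
\[
\X(w)_n=\sum_{k=0}^{N-1}\bPsi_{k,n}e^{jwk},\qquad \mu(\bPsi)=\sup_w\|\X(w)\|_\infty .
\]
With $\widetilde{\bm{z}}=\bm{U}^{-1}\bm{z}$, the $l$th entry of $\bm{U}^{-1}\bm{A}\bPsi\s$ is $\widetilde z_l\,\X(w_l)^T\s$. Since $\bm{U}$ is unitary,
\begin{equation}
\|\bm{A}\bPsi\s\|_2^2=\sum_{l=1}^M|\widetilde z_l|^2\,|\X(w_l)^T\s|^2. \label{eq:energy}
\end{equation}

\subsection{Capacity for Finite-Length Inputs}

The following statement contains the main theorem (Theorem~3.1) of \citet{cyr}.

\begin{thm}\label{thm:main}
Let $N\ge3$, $1\le K\le N$ and $0<\delta,\eta<1$. Construct $\bm{W}$ as above and let $\bm{z}=M^{-1/2}\bm{U}\bm{1}_M$, where $\bm{1}_M$ is the vector of ones. There is a universal constant $C_0$ such that, if
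\begin{equation}
M\ \ge\ C_0\,\frac{K}{\delta^2}\,\mu^2(\bPsi)\left(\log^2(M)\log(N)+\log(\eta^{-1})\right), \label{eq:main}
\end{equation}
then $\bm{A}\bPsi$ satisfies RIP-$(K,\delta)$ with probability exceeding $1-\eta$. In particular, if $M\le N$ and $\log(\eta^{-1})\ge1/\log N$, then \eqref{eq:cyr} with $C=2C_0$ suffices.
\end{thm}

The last assertion holds because each of the two terms in parentheses in \eqref{eq:main} is then at most $\log^4(N)\log(\eta^{-1})$. Its condition on $\eta$ allows all $\eta\le1/2$ when $N\ge5$, and any fixed $\eta<1$ when $N$ is large. A condition of this kind is implicit in the original theorem, whose proof absorbs an additive constant into $\log(\eta^{-1})$. Some such condition is also necessary: for $\eta$ close enough to one, \eqref{eq:cyr} would allow $M=2$ and $K=3$, where the RIP always fails.

The idea of the proof is as follows. After scaling, a measurement $y=\X^T\s$ is the mean of a bounded random variable, obtained by drawing one coordinate of $\s$ at random. The product of two independent averages of $L$ draws gives an unbiased estimate $Y$ of $|y|^2$. There are only $N^{O(L)}$ possible lists of draws, whatever $\s$ is, and a union bound over them multiplies the variance by about $L\log N$. We therefore want $\E[LY^2]$ to be not much larger than $|y|^2$. Since $\E[LY^2]\le L(|y|^2+1/L)^2$, the right sample size is $L\approx|y|^{-2}$. This depends on $y$, so we let a pilot sample choose it.

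\section{Other Network Constructions}

The argument uses only that the rows are independent, bounded and isotropic. It therefore also covers random feed-forward weights, once they are truncated.

\begin{thm}\label{thm:gauss}
In the setting of Theorem~\ref{thm:main}, let $\bm{z}$ instead have i.i.d.\ Gaussian entries with mean zero and variance $1/M$, independent of $\bm{W}$. There is a universal constant $C_1$ such that, if
\begin{equation}
M\ \ge\ C_1\,\frac{K}{\delta^2}\,\mu^2(\bPsi)\,\log(M/\eta)\left(\log^2(M)\log(N)+\log(\eta^{-1})\right), \label{eq:gauss}
\end{equation}
then $\bm{A}\bPsi$ satisfies RIP-$(K,\delta)$ with probability exceeding $1-\eta$.
\end{thm}

The proof is in Appendix~\ref{app:gauss}. When $M\le N$ and $1\le\log(\eta^{-1})\le\log^5N$, the product of the logarithmic factors in \eqref{eq:gauss} is at most $4\log^5(N)\log(\eta^{-1})$. This recovers Theorem~4.1 of \citet{cyr} over its whole range of $\eta$.

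\section{Discussion}

The simplification comes from asking less of the random samples. A net point must be close to the signal it represents, whereas our estimator need only be correct on average. A single run may be far from $|y|^2$ and may even be negative. The estimator does not depend on $\delta$, which enters only through a scalar parameter in an exponential moment. Dyadic scales are still present as the possible sample sizes, but no increments between scales are formed. No exceptional rows need to be tracked either, because the moment bound holds for every row.

The three logarithms in \eqref{eq:main} have separate sources. Naming a coordinate costs $\log N$, making the pilot sample reliable costs $\log M$, and there are about $\log M$ possible sample sizes. The results of \citet{bik} suggest that one factor of $\log M$ can be removed. We do not know whether a proof as short as this one can do so.

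\section{Appendix}

\subsection{Proof of the RIP}\label{app:rip}

We first reduce Theorem~\ref{thm:main} to a statement about independent rows.

\begin{prop}\label{prop:rows}
Let $\X_1,\dots,\X_m$ be independent copies of a random vector $\X\in\C^N$ with $\|\X\|_\infty\le\mu$ and $\E|\X^T\s|^2=\|\s\|_2^2$ for all $\s$. Let $0<\delta,\eta<1$, and put
\[
r=\lceil\log_2(2m)\rceil,\qquad H=3r^2\log(8N)+\log(\eta^{-1}).
\]
If $m\ge2700\,K\mu^2H/\delta^2$, then the matrix with rows $\X_l^T/\sqrt m$ satisfies RIP-$(K,\delta)$ with probability exceeding $1-\eta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For uniform $w$, Parseval's identity gives $\E|\X(w)^T\s|^2=\|\bPsi\s\|_2^2=\|\s\|_2^2$. Also, $\X(-w)$ has the same law as $\X(w)$. Each half of the list $\X(w_1),\dots,\X(w_M)$ therefore consists of $m=M/2$ vectors as in the proposition, with $\mu=\mu(\bPsi)$. If $C_0$ is large enough, \eqref{eq:main} lets us apply the proposition to each half with failure probability $\eta/2$. Since $|\widetilde z_l|^2=1/M$, the energy \eqref{eq:energy} is the average of the energies of the two halves, and \eqref{eq:rip} follows.
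\end{proof}

The proposition rests on two scalar lemmas. The first concerns the following estimator, defined for an integer $r\ge1$. Its input is three sequences $(\xi_k)$, $(\xi_k')$, $(\xi_k'')$ of $2^r$ complex numbers of modulus at most one. Let $a_L$, $a_L'$, $a_L''$ be the averages of their first $L$ terms.
\begin{quote}
Let $T$ be the first $L\in\{1,2,4,\dots,2^{r-1}\}$ with $|a_L|>6\sqrt{r/L}$, or $T=2^r$ if there is none. Output $Y=\re\big(a_T'\,\overline{a_T''}\big)$.
\end{quote}
Since $|a_L|\le1$ and $2^r\ge2r$, the value $T$ always lies in the set $\cL$ of powers of two in $[2r,2^r]$. Note that $|\cL|\le r$ and $\sum_{L\in\cL}1/L\le1/r$.

\begin{lemma}\label{lem:est}
If all the $\xi_k,\xi_k',\xi_k''$ are i.i.d.\ with mean $y$, then
\[
\E Y=|y|^2,\qquad \E[TY^2]\le166\,r\,|y|^2+2^{1-r}.
\]
\end{lemma}

\begin{proof}
Given $T$, the averages $a_T'$ and $a_T''$ are independent, with mean $y$ and second absolute moment at most $|y|^2+1/T$. Hence $\E Y=|y|^2$ and
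\begin{equation}
\E[TY^2]\le\E\big[T(|y|^2+1/T)^2\big]=|y|^2\,\E\big[T|y|^2\big]+2|y|^2+\E[1/T]. \label{eq:second}
\end{equation}
Hoeffding's inequality \citep{hoeffding} says that an average of $L$ independent variables in $[-1,1]$ differs from its mean by more than $t$ with probability at most $2e^{-Lt^2/2}$. Applying it to real and imaginary parts, the event
\[
|a_L-y|\le3\sqrt{r/L}\quad\text{for all }L\in\{1,2,4,\dots,2^{r-1}\}
\]
fails with probability at most $4re^{-9r/4}\le4r\,8^{-r}\le2^{-r}$.

Suppose the event holds. The rule did not stop at $T/2$, so $|y|\le9\sqrt{2r/T}$, that is, $T|y|^2\le162r$. Moreover, either $T=2^r$ or $|y|\ge3\sqrt{r/T}$, so $1/T\le|y|^2+2^{-r}$. When the event fails, we still have $T|y|^2\le2^r$ and $1/T\le1$. Therefore
\[
\E\big[T|y|^2\big]\le162r+1,\qquad \E[1/T]\le|y|^2+2^{1-r}.
\]
Substituting these bounds in \eqref{eq:second} proves the lemma.
\end{proof}

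The second lemma is a standard self-normalized deviation bound \citep[compare][]{bt}. For a function $f$, write $Pf=\E f(\X)$ and $P_mf=\frac1m\sum_{l=1}^mf(\X_l)$.

\begin{lemma}\label{lem:dev}
Let $f$ be real, bounded and measurable, and let $\theta,t>0$. With probability at least $1-2e^{-t}$,
\[
|(P_m-P)f|\le\frac\theta2\,(P_m+P)f^2+\frac{t}{\theta m}.
\]
\end{lemma}

\begin{proof}
For real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. For $x\ge0$ this follows from $x-x^2/2\le\log(1+x)$, and for $x\le0$ from $e^x\le1+x+x^2/2$. Thus $Pe^{\theta f-\theta^2f^2/2}\le\exp(\theta Pf+\theta^2Pf^2/2)$, and by independence
\[
\E\exp\Big(m\theta\,(P_m-P)f-\tfrac12m\theta^2\,(P_m+P)f^2\Big)\le1 .
\]
Apply Markov's inequality, and repeat with $-f$ in place of $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
\emph{Step 1: a union bound over all runs of the estimator.}
Let $V$ consist of the $4N$ vectors $\pm\bm{e}_n/\mu$ and $\pm j\bm{e}_n/\mu$, where the $\bm{e}_n$ are the coordinate vectors. For $L\in\cL$, a \emph{word} of length $L$ is a list $\omega=(\bm{v}_k,\bm{v}_k',\bm{v}_k'')_{k\le L}\in V^{3L}$. Given a word and a vector $\bm{b}$ with $\|\bm{b}\|_\infty\le\mu$, give the estimator the inputs
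\[
\xi_k=\bm{b}^T\bm{v}_k,\qquad \xi_k'=\bm{b}^T\bm{v}_k',\qquad \xi_k''=\bm{b}^T\bm{v}_k''\qquad(k\le L).
\]
These have modulus at most one. They determine whether $T=L$ and, if so, the value of $Y$. Define $f_\omega(\bm{b})=Y$ if $T=L$, and $f_\omega(\bm{b})=0$ otherwise. The functions $f_\omega$ do not depend on any signal.

Put $\lambda=\delta/(332r)$. Apply Lemma~\ref{lem:dev} to each $f_\omega$ with $\theta=\lambda L$ and $t=3L\log(8N)+\log(\eta^{-1})$. The total failure probability is at most
\[
\sum_{L\in\cL}(4N)^{3L}\cdot2\eta\,(8N)^{-3L}=2\eta\sum_{L\in\cL}8^{-L}<\eta .
\]
So, with probability exceeding $1-\eta$, every word $\omega$ of every length $L\in\cL$ satisfies
\begin{equation}
|(P_m-P)f_\omega|\le\frac\lambda2\,(P_m+P)(Lf_\omega^2)+\frac1{\lambda m}\left(3\log(8N)+\frac{\log(\eta^{-1})}{L}\right). \label{eq:words}
\end{equation}
From now on, fix $\X_1,\dots,\X_m$ with this property.

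\emph{Step 2: averaging over the runs.}
Let $\s\ne\bm{0}$ be $K$-sparse. By homogeneity we may assume that $\sum_n(|\re s_n|+|\im s_n|)=1/\mu$. Then $\s$ is a convex combination of elements of $V$, so it is the mean of a probability distribution on $V$. The Cauchy--Schwarz inequality also gives $\|\s\|_2^2\ge1/(2K\mu^2)$.

Draw a word of length $2^r$ with independent entries from this distribution. Let $\omega_L$ be its prefix of length $L$, and let $\E_\omega$ denote the average over the draw, which is a finite sum. Put $g(\bm{b})=|\bm{b}^T\s|^2$. For every $\bm{b}$ with $\|\bm{b}\|_\infty\le\mu$, Lemma~\ref{lem:est} applies with $y=\bm{b}^T\s$. Since $2^{1-r}\le1/m$, it gives
\[
\E_\omega\sum_{L\in\cL}f_{\omega_L}(\bm{b})=g(\bm{b}),\qquad
\E_\omega\sum_{L\in\cL}Lf_{\omega_L}(\bm{b})^2\le166\,r\,g(\bm{b})+\frac1m .
\]
Sum \eqref{eq:words} over the prefixes $\omega_L$, $L\in\cL$, and apply $\E_\omega$. By the triangle inequality, $\Delta=|(P_m-P)g|$ satisfies
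\[
\Delta\ \le\ 83\lambda r\,(P_m+P)g+\frac\lambda m+\frac{H}{\lambda rm}
\ \le\ \frac\delta4\,(\Delta+2Pg)+\frac{333H}{\delta m}.
\]
Here $Pg=\|\s\|_2^2$. By the hypothesis on $m$, the last term is at most $\delta/(8K\mu^2)\le\frac\delta4\|\s\|_2^2$. Thus $\Delta\le\frac14\Delta+\frac34\delta\|\s\|_2^2$, and so $\Delta\le\delta\|\s\|_2^2$. This is \eqref{eq:rip}.
\end{proof}

\subsection{Proof for Gaussian Feed-Forward Vectors}\label{app:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The columns of $\bm{U}$ are orthonormal and come in conjugate pairs. Hence the vectors $\sqrt2\re\bm{U}_l$ and $\sqrt2\im\bm{U}_l$, $l\le M/2$, form an orthonormal basis of $\R^M$. It follows that the variables $\gamma_l=M|\widetilde z_l|^2$, $l\le M/2$, are independent exponentials of mean one, and that $\gamma_{l+M/2}=\gamma_l$.

Put $\tau=\log(M/\eta)$ and $c=\E\min(\gamma_l,\tau)=1-\eta/M$. Parseval's identity gives $\mu(\bPsi)\ge1$. For large $C_1$, condition \eqref{eq:gauss} therefore forces $M\ge2/\delta$, so $1-\delta/2\le c\le1$. Define
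\[
\X_l=\sqrt{\min(\gamma_l,\tau)/c}\ \X(w_l),\qquad l=1,\dots,M.
\]
Each half of this list consists of i.i.d.\ vectors as in Proposition~\ref{prop:rows}, with $\mu^2=2\tau\mu^2(\bPsi)$. By \eqref{eq:gauss}, we may apply the proposition to each half with conditioning $\delta/2$ and failure probability $\eta/4$. Also, some $\gamma_l$ exceeds $\tau$ with probability at most $(M/2)e^{-\tau}=\eta/2$. So, with probability exceeding $1-\eta$, equation \eqref{eq:energy} gives
\[
\|\bm{A}\bPsi\s\|_2^2=\frac cM\sum_{l=1}^M|\X_l^T\s|^2\in\big[c(1-\delta/2),\,c(1+\delta/2)\big]\subseteq[1-\delta,\,1+\delta]
\]
for every $K$-sparse unit vector $\s$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Andersson and Str\"omberg(2012)]{as}
Andersson, J. and Str\"omberg, J.-O. (2012). On the theorem of uniform recovery of random sampling matrices. arXiv:1206.5986.

\bibitem[Bercu and Touati(2008)]{bt}
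Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 1848--1869.

\bibitem[Blanchet and Glynn(2015)]{bg}
Blanchet, J.~H. and Glynn, P.~W. (2015). Unbiased Monte Carlo for optimization and functions of expectations via multi-level randomization. \emph{Proc. Winter Simulation Conference}.

\bibitem[Bourgain(2014)]{bourgain}
Bourgain, J. (2014). An improved estimate in the restricted isometry problem. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 65--70.

\bibitem[Brugiapaglia et~al.(2020)]{bdjr}
Brugiapaglia, S., Dirksen, S., Jung, H.~C. and Rauhut, H. (2020). Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. arXiv:2005.06994.

\bibitem[Burstein et~al.(2026)]{bik}
Burstein, W., Iosevich, A. and Krause, B. (2026). Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

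\bibitem[Cand\`es(2008)]{candes}
Cand\`es, E.~J. (2008). The restricted isometry property and its implications for compressed sensing. \emph{C. R. Math.} 346, 589--592.

\bibitem[Cand\`es and Tao(2006)]{ct}
Cand\`es, E.~J. and Tao, T. (2006). Near-optimal signal recovery from random projections: universal encoding strategies? \emph{IEEE Trans. Inform. Theory} 52, 5406--5425.

\bibitem[Charles et~al.(2013)]{cyr}
Charles, A.~S., Yap, H.~L. and Rozell, C.~J. (2013). Short term memory capacity in networks via the restricted isometry property. arXiv:1307.7970.

\bibitem[Dagum et~al.(2000)]{dklr}
Dagum, P., Karp, R., Luby, M. and Ross, S. (2000). An optimal algorithm for Monte Carlo estimation. \emph{SIAM J. Comput.} 29, 1484--1496.

\bibitem[Dirksen(2015)]{dirksen}
Dirksen, S. (2015). Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20(53), 1--29.

\bibitem[Ganguli and Sompolinsky(2010)]{ganguli}
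Ganguli, S. and Sompolinsky, H. (2010). Short-term memory in neuronal networks through dynamical compressed sensing. \emph{Advances in Neural Information Processing Systems} 23.

\bibitem[Haviv and Regev(2015)]{hr}
Haviv, I. and Regev, O. (2015). The restricted isometry property of subsampled Fourier matrices. arXiv:1507.01768.

\bibitem[Hoeffding(1963)]{hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Jaeger(2001)]{jaeger}
Jaeger, H. (2001). Short term memory in echo state networks. GMD Report 152.

\bibitem[Oliveira(2013)]{oliveira}
Oliveira, R.~I. (2013). The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties. arXiv:1312.2903.

\bibitem[Pisier(1981)]{pisier}
Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V, \'Ecole Polytechnique.

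\bibitem[Rauhut(2010)]{rauhut}
Rauhut, H. (2010). Compressive sensing and structured random matrices. In \emph{Theoretical Foundations and Numerical Methods for Sparse Recovery}, De Gruyter, 1--92.

\bibitem[Rudelson and Vershynin(2008)]{rv}
Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61, 1025--1045.

\bibitem[Schapire et~al.(1998)]{sfbl}
Schapire, R.~E., Freund, Y., Bartlett, P. and Lee, W.~S. (1998). Boosting the margin: a new explanation for the effectiveness of voting methods. \emph{Ann. Statist.} 26, 1651--1686.

\bibitem[Stein(1945)]{stein}
Stein, C. (1945). A two-sample test for a linear hypothesis whose power is independent of the variance. \emph{Ann. Math. Statist.} 16, 243--258.

\bibitem[White et~al.(2004)]{white}
White, O.~L., Lee, D.~D. and Sompolinsky, H. (2004). Short-term memory in orthogonal neural networks. \emph{Phys. Rev. Lett.} 92, 148102.

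\end{thebibliography}

\end{document}
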